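\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title{Difference sets from unions of cyclotomic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC2020: 05B10, 11T22, 11T24, 11G30.
Keywords: difference set, cyclotomic class, Gauss sum, Jacobi sum, skew Hadamard difference set, integral point.}

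\begin{abstract}
We study the difference sets in $\F_q$ that are unions of cyclotomic classes of a fixed order $m$ not divisible by $4$. We prove that for all but finitely many non-prime $q$, every nontrivial one is skew Hadamard or the complement of such a set. For $m=2\ell$, where $\ell$ is any large prime other than a Mersenne prime, the same holds in prime fields. So in large prime fields these orders give only the Paley difference sets, and Hall's sextic family has no analogue. The proofs combine Siegel's theorem with a $2$-adic study of a system of polynomial equations on Gauss sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an additive group of order $v$. A $k$-subset $D$ of $G$ is a \emph{$(v,k,\lambda)$-difference set} if every nonzero element of $G$ has exactly $\lambda$ expressions $x-y$ with $x,y\in D$. Its \emph{order} is
\begin{equation}\label{eq:order}
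n=k-\lambda=\frac{k(v-k)}{v-1},
\end{equation}
and $D$ is \emph{nontrivial} if $n>1$. The complement of $D$ is a difference set of the same order. We call $D$ \emph{skew Hadamard} if $G$ is the disjoint union of $D$, $-D$ and $\{0\}$. In this paper $G$ is the additive group of a finite field.

\begin{notation}
Let $q=p^e\equiv1\pmod m$ with $p$ prime, and let $\gamma$ be a generator of $\F_q^*$. The \emph{$m$th-cyclotomic classes} are the cosets $C_i=\gamma^i\langle\gamma^m\rangle$. For $I\subseteq\Z/m\Z$ put $D_{q,I}=\bigcup_{i\in I}C_i$. An \emph{$m$th-cyclotomic union} is a set of the form $D_{q,I}$ or $D_{q,I}\cup\{0\}$. All our statements allow an arbitrary choice of $\gamma$ in each field.
\end{notation}

The first difference sets of this kind were single classes. Paley \cite{Paley} used the squares, Chowla \cite{Chowla} the fourth powers, and Lehmer \cite{Lehmer} the eighth powers. It is conjectured that no other order occurs for a single class in odd characteristic. Xia \cite{Xia} verified this for $m\leqslant22$ by solving a system of polynomial equations satisfied by the Gauss sums. In prime fields the orders $24$, $26$ and $32$ were excluded later \cite{EV,Xia2}.

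Much less is known about several classes. In 1956 Hall \cite{Hall} found that $C_0\cup C_1\cup C_3$ is a difference set, for a suitable $\gamma$, when $m=6$ and $q$ is a prime of the form $4x^2+27$. The construction extends to prime powers, but only finitely many proper prime powers have this form (see \cite[\S2.2]{MWX}). Work with the cyclotomic numbers of other small orders, such as $10$ and $18$ \cite{Hayashi,BF}, produced only isolated examples. Then Feng and Xiang \cite{FX} constructed infinite families in non-prime fields with $m$ twice an odd prime power, and more followed \cite{FMX,Momihara}. All of these newer sets are skew Hadamard. We refer to \cite[\S2.2]{MWX} for the general question of when a union of classes is a difference set.

In this paper we treat all index sets $I$ at once, for fixed $m$ and large $q$. Call a nontrivial difference set \emph{exceptional} if neither it nor its complement is skew Hadamard. We prove the following.
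\begin{itemize}
\item[(A)] If $4\nmid m$, then only finitely many fields of non-prime order contain an exceptional $m$th-cyclotomic union (Theorem~\ref{thm:A}).
\item[(B)] If $m=2\ell$, where $\ell>2^{29}$ is a prime but not a Mersenne prime, then only finitely many finite fields contain an exceptional $m$th-cyclotomic union (Theorem~\ref{thm:B}).
\item[(C)] If $m=2\ell$, where $\ell>2^{29}$ is any odd integer, and $\sum_{i\in I}x^i$ is coprime to $(x^\ell-1)/(x-1)$ in $\F_2[x]$, then $D_{q,I}$ is a difference set for only finitely many $q$ (Theorem~\ref{thm:C}).
\end{itemize}
For the parameters $(q,(q-1)/2,(q-3)/4)$ of Paley and Hall, the bound $2^{29}$ can be replaced by $2^{10}$. The hypothesis $4\nmid m$ is automatic when $q\equiv3\pmod4$. To our knowledge, (A) and (B) are the first such results for arbitrary unions that cover infinitely many even orders. They do not settle the conjecture on a single class, and they give no effective bound for the finitely many remaining fields.

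We start from the system of \cite{Xia}, extended to unions. Its reduction modulo a prime was used in \cite{Xia2}, and our finiteness lemma for it is in the spirit of Haagerup's theorem on cyclic $p$-roots \cite{Haagerup}. We do not solve the system. We show that an infinite family of difference sets lies on a rational curve of solutions, and we study this curve $2$-adically. For (A), the curve would cover a Fermat curve in characteristic $2$. For (B) and (C), the key point is that all but at most two zeros of the order $n$ on the curve are defined over an extension of $\Q_2$ of degree at most $2$, whereas the zeros of $q$ generate a large extension.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:system} sets up the system and the curve. Non-prime fields are treated in Section~\ref{sec:nonprime} and prime fields in Section~\ref{sec:prime}. In the last section we deduce (B) and state a conjecture.

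\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Write $\zeta_r=\exp(2\pi\sqrt{-1}/r)$ and $K=\Q(\zeta_m)$. Fix an embedding of $\overline\Q$ in $\C_2$, the completion of $\overline\Q_2$. The symbol $|\cdot|$ applied to a number denotes the $2$-adic absolute value, and $|\cdot|_\infty$ denotes the complex one. Congruences between elements of $\C_2$ are taken in its valuation ring $\mathcal O$, and a bar denotes reduction to $\overline\F_2$. We write $\alpha\sim\beta$ if $|\alpha/\beta-1|<1$.
\end{notation}

\subsection{A first reduction}

The complement of a cyclotomic union is a cyclotomic union, so it suffices to consider the sets $D_{q,I}$. If $D_{q,I}$ is a difference set and $c_0=\#I$, then \eqref{eq:order} reads
\begin{equation}\label{eq:n}
m^2n=c_0^2+c_0(m-c_0)q.
\end{equation}

\begin{lemma}\label{lem:reduce}
Suppose that $4\nmid m$, that $q>4m^2$, and that $D=D_{q,I}$ is an exceptional difference set. Then $q\equiv3\pmod4$, $m=2\ell$ with $\ell$ odd, and $I+\ell$ is neither $I$ nor the complement of $I$.
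\end{lemma}

\begin{proof}
If $q$ is even, then $q=4n$ by a theorem of Mann \cite{Mann}. So $(m-2c_0)^2q=4c_0^2$, contrary to $q>4m^2$. Hence $q$ is odd.

Suppose $D=-D$, and let $\alpha\ne0$. The involution $(x,y)\mapsto(-y,-x)$ on the expressions $\alpha=x-y$ shows that $\lambda$ is odd if and only if $\alpha/2\in D$. Thus $D$ is empty or $\F_q^*$, a contradiction. In particular $-1\notin C_0$, so $m$ is even and $(q-1)/m$ is odd. The lemma follows, since $-D=D_{q,I+\ell}$.
\end{proof}

\subsection{Gauss and Jacobi sums}

Let $m=2\ell$ and $q\equiv3\pmod4$, and let $\chi$ be the character of $\F_q^*$ with $\chi(\gamma)=\zeta_m$. For $s\in\Z/m\Z$ put
\[
G_s=\sum_{\alpha\in\F_q^*}\chi^s(\alpha)\zeta_p^{\mathrm{tr}(\alpha)},
\]
so that $G_0=-1$. When $s,t,s+t\ne0$, put
\[
J_{s,t}=\frac{G_sG_t}{G_{s+t}},\qquad
\kappa(s,t)=\Big\{\frac sm\Big\}+\Big\{\frac tm\Big\}-\Big\{\frac{s+t}m\Big\}\in\{0,1\},
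\]
where $\{\cdot\}$ is the fractional part. We abbreviate $J_{s,s}$ to $J_s$. Note that $\kappa(-s,-t)=1-\kappa(s,t)$, and that $\kappa(2^is,2^is)$ is the $(i+1)$th binary digit of $\{s/m\}$. The following facts can be found in \cite[Chapters 1, 2 and 11]{BEW}.

\begin{proposition}\label{prop:gauss}
The following statements hold.
\begin{itemize}
\item[(a)] $G_sG_{-s}=(-1)^sq$ for $s\ne0$, and $G_sG_{s+\ell}=\chi(4)^{-s}G_\ell G_{2s}$ for all $s$.
\item[(b)] $J_{s,t}\in\Z[\zeta_m]$, and the automorphism $\zeta_m\mapsto\zeta_m^a$ sends $J_{s,t}$ to $J_{as,at}$.
\item[(c)] \textup{(Stickelberger)} For each prime $\mathfrak p$ of $K$ above $p$ there is a unit $a$ modulo $m$ such that $\ord_{\mathfrak p}J_{s,t}=\sum_{i=0}^{e-1}\kappa(ap^is,ap^it)$ for all $s,t$.
\item[(d)] \textup{(Davenport--Hasse)} If $ps=s$ and $2s\neq0$ in $\Z/m\Z$, then $(-1)^{e-1}J_s$ is the $e$th power of an element of $\Z[\zeta_m]$ whose conjugates all have modulus $\sqrt p$.
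\end{itemize}
\end{proposition}

\subsection{Two Diophantine theorems}

See \cite[Theorem D.9.1]{HS} and \cite{BW} for the next two results.

\begin{proposition}\label{prop:dioph}
The following statements hold.
\begin{itemize}
\item[(a)] \textup{(Siegel)} A geometrically irreducible affine curve having infinitely many points with coordinates in $\Z[\zeta_m]$ has geometric genus $0$.
\item[(b)] \textup{(Baker)} For each algebraic $\xi\ne0$ there is a constant $C$ such that
\[
|\beta^e-\xi|_\infty\geqslant\exp\big(-C(1+\mathrm{ht}\,\beta)\log e\big)
\]
whenever $\beta\in K^*$, $e\geqslant2$ and $\beta^e\ne\xi$. Here $\mathrm{ht}$ is the absolute logarithmic height.
\end{itemize}
\end{proposition}

\subsection{Rational functions over $\C_2$}

Let $w$ be a coordinate on $\PP(\C_2)$. Discs may contain $\infty$, and all radii lie in $|\C_2^*|$. A \emph{circle} $|w-\beta|=r$ is a disjoint union of infinitely many open discs of radius $r$, its \emph{residue classes}. For a rational function $\Phi$, the value $|\Phi|$ is equal to one constant $\|\Phi\|$ on all but finitely many residue classes. If $\|\Phi\|\leqslant1$, then $\Phi$ has a \emph{reduction} on the circle, which is a rational function in one variable over $\overline\F_2$. We use the following standard facts \cite[Chapter 2]{FvdP}.

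\begin{proposition}\label{prop:rigid}
Let $\Phi$ and $Q$ be rational functions, with $Q$ nonconstant.
\begin{itemize}
\item[(a)] If $\Phi$ has no zero or pole in a disc, then $\Phi(y)\sim\Phi(y')$ for all $y,y'$ in the disc. If $|\Phi|=1$ on an annulus $r'<|w-\beta|<r$, then $\Phi$ has as many zeros as poles in $|w-\beta|<r$.
\item[(b)] If the poles of $\Phi$ lie in finitely many disjoint closed discs, then outside these discs $|\Phi|$ is at most the maximum of $\|\Phi\|$ over their boundary circles.
\item[(c)] The set $|Q|\leqslant1$ is the disjoint union of finitely many \emph{components}, each of which is the complement of finitely many disjoint open discs. If $\Phi^2\equiv\Phi\pmod2$ on a component, then $\overline{\Phi(y)}$ is constant on that component.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:charpoly}
Suppose that every pole of $\Phi$ is a pole of the nonconstant function $Q$, and that $|\Phi|\leqslant1$ at all but finitely many points where $|Q|=1$. Then the characteristic polynomial of $\Phi$ over $\C_2(Q)$ has coefficients in $\mathcal O[Q]$. In particular $|\Phi|\leqslant1$ wherever $|Q|\leqslant1$.
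\end{lemma}

\begin{proof}
Up to sign, the coefficients are the elementary symmetric functions of the values of $\Phi$ on the fibres of $Q$. So they are polynomials in $Q$, bounded by $1$ at all but finitely many units.
\end{proof}

\section{Existence conditions via polynomial equations}\label{sec:system}

\subsection{The system}

Except in the statements of Theorems~\ref{thm:A}, \ref{thm:C} and~\ref{thm:B}, we assume from now on that $m=2\ell$ with $\ell$ odd, and that $I+\ell$ is neither $I$ nor its complement. Subscripts lie in $\Z/m\Z$.

\begin{notation}
Put $c_s=\sum_{i\in I}\zeta_m^{-is}$, and fix $\rho$ with $\rho^2=c_0(m-c_0)$. Let $d$ be the order of $2$ modulo $\ell$, and let
\[
S=\{s\ne0,\ell:|c_s|=1\},\qquad T=\{s\ne0:c_s\ne0\}\cup\{\ell\}.
\]
We call $I$ \emph{regular} if $S$ contains every $s\ne0,\ell$. Equivalently, $\sum_{i\in I}x^i$ is coprime to $(x^\ell-1)/(x-1)$ in $\F_2[x]$.
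\end{notation}

The field $\Q_2(\zeta_m)$ is unramified over $\Q_2$, and its Frobenius automorphism sends $c_s$ to $c_{2s}$ when $s$ is even. We have
\begin{equation}\label{eq:c}
c_{s+\ell}\equiv c_s,\quad c_{2s}\equiv c_s^2\pmod2,\qquad |c_{2s}|=|c_s|\ \text{ for even }s.
\end{equation}
So $S$ is stable under $s\mapsto2s$ and $s\mapsto s+\ell$. By our assumption on $I$, the parity of $\#(I\cap\{i,i+\ell\})$ is not constant in $i$. Fourier inversion over $\overline\F_2$ therefore shows that $S$ is nonempty.

Fix $h$ with $h^\ell=1$. By a \emph{solution} we mean a vector $(g_s)$ with nonzero entries in $\C_2$ such that
\begin{equation}\label{eq:system}
\begin{cases}
\sum_t(-1)^tc_tc_{s-t}\,g_tg_{s-t}=0,& s\ne0\text{ even},\\
g_sg_{-s}=(-1)^{s+1},& s\ne0,\\
g_sg_{s+\ell}=h^sg_{2s},&\text{all }s,\\
g_\ell=1.
\end{cases}
\end{equation}
For a single class this is, up to normalization, the system on $g$-level of \cite{Xia}. Given a solution, put
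\[
a_s=c_sg_s,\qquad \tau=2a_0,\qquad\theta=a_0^2-\rho^2,\qquad X(x)=\sum_sa_sx^s.
\]
Since $\sum_{t\neq0}c_tc_{-t}=\rho^2$, the first two lines of \eqref{eq:system} give
\begin{equation}\label{eq:X}
X(x)X(-x)=\theta\qquad\text{whenever }x^m=1.
\end{equation}
We also attach to a solution the quantities
\begin{equation}\label{eq:coords}
q=-\frac1{g_0^2},\qquad J_{s,t}=-\frac{g_sg_t}{g_0g_{s+t}},\qquad Q=\frac1{\tau^2}=-\frac q{4c_0^2},\qquad j_s=\frac{J_s}{2c_0}=-\frac{g_s^2}{\tau g_{2s}}.
\end{equation}
They satisfy
\begin{equation}\label{eq:products}
J_{s,t}J_{-s,-t}=q,\qquad j_sj_{s+\ell}=h^{2s}Q,\qquad -q\theta=c_0^2+\rho^2q,
\end{equation}
\begin{equation}\label{eq:linear}
\sum_{t\ne0,s}(-1)^tc_tc_{s-t}J_{t,s-t}=2c_0c_s\qquad(s\ne0\text{ even}).
\end{equation}

\begin{proposition}
Let $q\equiv3\pmod4$ and $h=\chi(4)^{-1}$. Then $D_{q,I}$ is a difference set if and only if $g_s=G_s/G_\ell$ is a solution. In that case \eqref{eq:coords} recovers the order of the field and its Jacobi sums.
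\end{proposition}

\begin{proof}
The last three lines of \eqref{eq:system} and the last assertion follow from Proposition~\ref{prop:gauss}(a). For $\alpha\ne0$ we have
\[
m\sum_{x\in D_{q,I}}\zeta_p^{\mathrm{tr}(\alpha x)}=G_\ell\,X(\chi(\alpha)^{-1}),
\]
and $\chi(-1)=-1$. So $D_{q,I}$ is a difference set if and only if $X(x)X(-x)$ is constant on the $m$th roots of unity. This is the first line of \eqref{eq:system}.
\end{proof}

\begin{lemma}\label{lem:max}
Let $(g_s)$ be a solution with $|\tau|\leqslant1$. Then $|a_s|\leqslant1$ for all $s\ne0$. For $s\in S$ we have $|g_s|=1$ and
\begin{equation}\label{eq:cong}
g_s^2+g_{s+\ell}^2\equiv\tau g_{2s}\pmod2.
\end{equation}
\end{lemma}

\begin{proof}
For $s\ne0,\ell$, pairing $t$ with $2s-t$ in \eqref{eq:system} gives
\begin{equation}\label{eq:paired}
(-1)^s(a_s^2-a_{s+\ell}^2)+\tau a_{2s}+2\sum\pm a_ta_{2s-t}=0,
\end{equation}
where no subscript in the last sum is $0$. Suppose that $M=\max_{t\ne0}|a_t|>1$, and take $s\neq0$ with $|a_s|=M$. Then $s\ne\ell$, and \eqref{eq:paired} forces $|a_{s+\ell}|=M$. One of $s$ and $s+\ell$ is even, so $|c_{2s}|\geqslant|c_sc_{s+\ell}|$ by \eqref{eq:c}. Hence $|a_{2s}|=|c_{2s}g_sg_{s+\ell}|\geqslant M^2$, a contradiction.

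Thus $|g_s|\leqslant1$ on $S$, and \eqref{eq:cong} follows from \eqref{eq:c} and \eqref{eq:paired}. For even $s\in S$ we have $|g_{2s}|=|g_sg_{s+\ell}|\leqslant|g_s|$. Doubling permutes the even elements of $S$, so equality holds and $|g_{s+\ell}|=1$. Now \eqref{eq:cong} gives $|g_s|=1$.
\end{proof}

\subsection{The curve of an infinite family}

An \emph{infinite family} is a sequence of difference sets $D_{q_\nu,I}$, where the prime powers $q_\nu=p_\nu^{e_\nu}\equiv3\pmod4$ increase strictly. We pass to subsequences freely. In particular we assume that $h$ and the class of $p_\nu$ modulo $m$ are independent of $\nu$. Let $P$ be the subgroup of $(\Z/m\Z)^*$ generated by this class.

\begin{proposition}\label{prop:curve}
After passing to a subsequence of an infinite family, there are points $y_\nu\in\PP(\Q)$ and functions $q\in\Q(w)$ and $J_{s,t}\in K(w)$, for $s,t,s+t\in T$, with the following properties.
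\begin{itemize}
\item[(a)] These functions generate $K(w)$ over $K$. Their values at $y_\nu$ are $q_\nu$ and the Jacobi sums of $\F_{q_\nu}$.
\item[(b)] All but finitely many points of $\PP(\C_2)$ \emph{lift}, that is, the values of these functions there come from a solution via \eqref{eq:coords}.
\item[(c)] If $\sigma\in\Gal(\overline\Q/\Q)$ and $\sigma\zeta_m=\zeta_m^a$, then $J_{as,at}(\sigma y)=\sigma(J_{s,t}(y))$.
\item[(d)] The functions $J_{s,t}^2/q$ are finite and nonzero except at the zeros of $q$.
\item[(e)] For each zero $z$ of $q$ there is a unit $a$ modulo $m$ such that
\[
\frac{\ord_zJ_{s,t}}{\ord_zq}=\frac1{\#P}\sum_{b\in aP}\kappa(bs,bt)\qquad\text{for all }s,t.
\]
If all $q_\nu$ are prime, then $\ord_zq=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the points $(q_\nu,(J_{s,t}))$ in affine space. We may assume that they are Zariski dense in a geometrically irreducible variety $V$. The image of the set of solutions is constructible, so it contains a dense open subset of $V$. By Lemma~\ref{lem:max} and the second line of \eqref{eq:system}, $|g_s|$ is bounded above and away from $0$ for $s\in T$ and $|\tau|\leqslant1$. Hence so is $|J_{s,t}^2/q|$ on the part of this open set where $|q|\geqslant|4c_0^2|$. It follows that each $J_{s,t}$ is algebraic over $\overline\Q(q)$. So $V$ is a curve, and it has genus $0$ by Siegel's theorem.

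The rule in (c) defines a $\Q$-structure on the affine space, for which our points are rational by Proposition~\ref{prop:gauss}(b). So the smooth projective model of $V$ is $\PP$ over $\Q$. This proves (a)--(c), and the bounds just obtained prove (d) at the poles of $q$.

Let $z\in\PP(\overline\Q)$ with $q(z)\ne\infty$. We may assume $z\ne\infty$. Since $q(y_\nu)\to\infty$, the distinct numbers $1/(y_\nu-z)$ of $K(z)$ have bounded complex conjugates for large $\nu$. So they have no common denominator. Along a subsequence there are therefore primes $\mathfrak p_\nu$ of $K(z)$ with $|y_\nu-z|_{\mathfrak p_\nu}\to0$. For any fixed nonzero $\Phi\in K(w)$ we get
\[
\frac{\log|\Phi(y_\nu)|_{\mathfrak p_\nu}}{\log|y_\nu-z|_{\mathfrak p_\nu}}\longrightarrow\ord_z\Phi.
\]
As Jacobi sums are integral, $\ord_zJ_{s,t}\geqslant0$. With $J_{s,t}J_{-s,-t}=q$, this completes (d). If $q(z)=0$, then $\mathfrak p_\nu$ lies above $p_\nu$, and Stickelberger's theorem gives the formula in (e). If moreover the $q_\nu$ are prime, then for large $\nu$ we have $1=\ord_{\mathfrak p_\nu}q_\nu=\ord_zq\cdot\ord_{\mathfrak p_\nu}(y_\nu-z)$.
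\end{proof}

We call the zeros of $q$ the \emph{cusps}. By (d) and (e), every pole of $J_{s,t}$ is a pole of $q$. We regard $Q$, $\theta$ and the $j_s$ as rational functions, and put
\[
\mathcal R=\{y\in\PP(\C_2):|Q(y)|\leqslant1\}.
\]
This set contains the cusps and none of the $y_\nu$.

\begin{lemma}\label{lem:R}
Let $s\in S$. On $\mathcal R$ we have $|j_s|\leqslant1$ and $j_s+j_{s+\ell}\equiv1\pmod2$. Outside $\mathcal R$ we have $j_s/j_{s+\ell}\sim1$. At a cusp, one of $j_s$ and $j_{s+\ell}$ is $0$ and the other is $\sim1$.
\end{lemma}

\begin{proof}
At points with $|Q|=1$ that lift, the first assertion is Lemma~\ref{lem:max}. Lemma~\ref{lem:charpoly}, applied to $j_s$ and $(j_s+j_{s+\ell}-1)/2$, extends it to $\mathcal R$. Outside $\mathcal R$, \eqref{eq:cong} gives $|j_s/j_{s+\ell}-1|\leqslant\max(|2|,|Q|^{-1/2})$ at the points that lift, and hence everywhere by continuity. The last assertion follows from \eqref{eq:products}.
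\end{proof}

\section{Fields of non-prime order}\label{sec:nonprime}

\begin{theorem}\label{thm:A}
Let $m$ be a positive integer not divisible by $4$. For all but finitely many prime powers $q\equiv1\pmod m$ that are not prime, every $m$th-cyclotomic union that is a nontrivial difference set in $\F_q$ is skew Hadamard or the complement of a skew Hadamard difference set.
\end{theorem}

\begin{proof}
Otherwise Lemma~\ref{lem:reduce} gives an infinite family in which every $e_\nu$ is odd and at least $3$. Fix $s\in S$ and a cusp $z$. By Lemma~\ref{lem:R} and \eqref{eq:products}, the ratio $\ord_zJ_{2^is}/\ord_zq$ is $0$ or $1$ for every $i\geqslant0$. By Proposition~\ref{prop:curve}(e), the numbers $\{bs/m\}$ with $b\in aP$ therefore all have the same binary digits. So $p_\nu s=s$ in $\Z/m\Z$, and likewise for $s+\ell$. By Proposition~\ref{prop:gauss}(d),
\[
J_s(y_\nu)=A_\nu^{e_\nu},\qquad J_{s+\ell}(y_\nu)=B_\nu^{e_\nu},
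\]
with $A_\nu,B_\nu\in\Z[\zeta_m]$ and $\mathrm{ht}(A_\nu/B_\nu)\leqslant\log p_\nu$.

\underline{Case 1. $e_\nu\to\infty$.} The function $Z=J_s/J_{s+\ell}$ has a zero or a pole at $z$, so it is nonconstant. We may assume that $y_\nu$ converges in $\PP(\mathbb R)$, necessarily to a pole of $q$. Let $\xi$ be the value of $Z$ there. It is algebraic and $|\xi|_\infty=1$. For some $\varepsilon>0$ and all large $\nu$,
\[
0<|(A_\nu/B_\nu)^{e_\nu}-\xi|_\infty=|Z(y_\nu)-\xi|_\infty\leqslant q_\nu^{-\varepsilon}.
\]
Baker's theorem gives $\varepsilon e_\nu\log p_\nu\leqslant C(1+\log p_\nu)\log e_\nu$, a contradiction.

\underline{Case 2. $e_\nu=e$ is constant.} Adjoin coordinates $A,B$ with $A^e=J_s$ and $B^e=J_{s+\ell}$ to the affine curve $V$. Some irreducible component of the resulting curve has infinitely many integral points, and so is rational by Siegel's theorem. Choose a coordinate $w'$ on it over $\C_2$ such that $Q$ has a zero at $0$ and a pole at $\infty$. On the smallest circle $|w'|=r$ with $\|Q\|=1$, the reduction $\bar Q$ vanishes at $0$ and so is nonconstant.

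Both $j_s$ and $j_{s+\ell}$ are $e$th powers in $\C_2(w')$. By Lemma~\ref{lem:R} and \eqref{eq:products}, their $e$th roots reduce on this circle to rational functions $U_1,U_2$ over $\overline\F_2$ with
\[
U_1^e+U_2^e=1,\qquad(U_1U_2)^e=\bar h^{2s}\bar Q.
\]
This is a nonconstant map from the line to the Fermat curve of odd degree $e\geqslant3$ in characteristic $2$. That curve is smooth of positive genus, a contradiction.
\end{proof}

\section{Prime fields}\label{sec:prime}

In this section we consider an infinite family in which all $q_\nu$ are prime. We assume that $I$ is regular, or that $\ell$ is a prime but not a Mersenne prime. In both cases $S$ contains a unit $s_0$ modulo $m$. Also $T$ consists of all nonzero residues, because for prime $\ell$ each $c_s$ with $s\ne0,\ell$ is conjugate to $c_{s_0}$ or $c_{2s_0}$.

By Proposition~\ref{prop:curve}(e), each cusp $z$ is a simple zero of $q$ and has a \emph{type} $a\in(\Z/m\Z)^*$, for which $\ord_zJ_{s,t}=\kappa(as,at)$. The type is unique, since these orders give the binary digits of $\{a/m\}$. If $\sigma\zeta_m=\zeta_m^b$, then $\sigma z$ has type $a/b$. So every type occurs.

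\subsection{Reduction to regular index sets}

\begin{lemma}\label{lem:h}
We have $h=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:products}, $j_1+j_{1+\ell}=-h^2(j_{-1}+j_{-1+\ell})$. If $I$ is regular, Lemma~\ref{lem:R} gives $h^2\equiv1\pmod2$. So $h=1$, as $h$ has odd order.

Now let $\ell$ be prime and suppose $h\ne1$. Fix an even $s\in S$. Choose a circle on which $Q$ has nonconstant reduction, as in the proof of Theorem~\ref{thm:A}, and let $U_i$ be the reduction of $j_{2^is}$ for $0\leqslant i<d$. By Lemma~\ref{lem:R},
\[
U_i^2+U_i=\bar h^{2^{i+1}s}\bar Q.
\]
So the $U_i$ generate a Galois extension of $\overline\F_2(\bar Q)$ whose group $\Gamma$ is an elementary abelian $2$-group. Write $\sigma U_i=U_i+\psi_i(\sigma)$. The $d$ constants on the right are distinct, and no nonzero constant multiple of $\bar Q$ has the form $U^2+U$ with $U\in\overline\F_2(\bar Q)$. Hence the homomorphisms $\psi_i\colon\Gamma\to\F_2$ are distinct and nonzero.

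At the places above $\bar Q=0$, the vector $(U_i)$ takes the values $(\epsilon_i+\psi_i(\sigma))_i$ for $\sigma\in\Gamma$, where the $\epsilon_i\in\F_2$ are fixed. We claim that each of these is the reduction of $(j_{2^is}(z))_i$ for some cusp $z$. Indeed, let $\Phi$ be the product of $d$ factors, the $i$th being $j_{2^is}$ or $1-j_{2^is}$, whose reduction equals $1$ at the given place. Reduce the characteristic polynomial in Lemma~\ref{lem:charpoly} and evaluate it at that place. Its roots at $Q=0$ are the values of $\Phi$ at the cusps, so one of these values is $\sim1$. This proves the claim.

At a cusp of type $a$, the reductions of the $j_{2^is}$ are the first $d$ binary digits of $\{-as/m\}$, which is a multiple of $1/\ell$. Hence the integer $N_\sigma$ with binary digits $\epsilon_i+\psi_i(\sigma)$, read from left to right, is divisible by $(2^d-1)/\ell$. By orthogonality of characters,
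\[
\sum_{\sigma\in\Gamma}(-1)^{\psi_{d-1}(\sigma)}N_\sigma=\pm\frac{\#\Gamma}2.
\]
So the odd integer $(2^d-1)/\ell$ is $1$, contrary to our assumption on $\ell$.
\end{proof}

\begin{lemma}\label{lem:components}
The following statements hold.
\begin{itemize}
\item[(a)] Any two cusps in one component $\Omega$ of $\mathcal R$ have equal or opposite types.
\item[(b)] Put $Z=j_{s_0}/j_{s_0+\ell}$. For each component $\Omega$ there is a rational function $Z_\Omega$ with $Z_\Omega/Z\sim1$ on $\Omega$ and $Z_\Omega\sim1$ outside $\Omega$.
\item[(c)] There are constants $\beta_{s,t}$ with $|\beta_{s,t}|=|2c_0|$ such that at every cusp $z$, either $J_{s,t}(z)=0$ or $J_{s,t}(z)\sim\beta_{s,t}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $h=1$, we have $j_s^2+j_s\equiv Q\pmod2$ on $\mathcal R$ for all $s\in S$. By Proposition~\ref{prop:rigid}(c), each $j_{2^is_0}+j_{s_0}$ has constant residue on $\Omega$. So for cusps in $\Omega$ of types $a$ and $a'$, the binary digits of $\{as_0/m\}$ and $\{a's_0/m\}$ are all equal or all different. Thus $a'=\pm a$.

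(b) Choose the coordinate so that $\infty\in\Omega$. Let $B=\{|w-\beta|<r\}$ be one of the discs that make up the complement of $\Omega$. Then $\mathcal R\cap B$ lies in a smaller disc $|w-\beta|\leqslant r'$, and $Z\sim1$ on the annulus between the two. So $Z$ has as many zeros as poles in $B$. Let $Z_B$ have exactly these zeros and poles, with $Z_B(\infty)=1$. Then $Z_B\sim1$ for $|w-\beta|>r'$.

Put $Z_\Omega=Z/\prod_BZ_B$. We have $Z_\Omega/Z\sim1$ on $\Omega$ and on all the annuli. Since $Z_\Omega$ has no zero or pole in $B$, it is $\sim1$ throughout $B$.

(c) The divisors of $J_{s,t}/j_{s_0}$ and $Z$ are supported on the cusps. At a cusp of type $a$ their orders are $\kappa(as,at)-\kappa(as_0,as_0)$ and $2\kappa(as_0,as_0)-1$, and both change sign with $a$. By (a), on each component the first divisor is either zero or the negative of the second. Hence
\[
J_{s,t}=\beta_{s,t}\,j_{s_0}\prod Z_\Omega^{-1}
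\]
for a constant $\beta_{s,t}$, the product being over some of the components. The Jacobi sums at $y_1$ are $2$-adic units, so $|\beta_{s,t}|=|2c_0|$. On each component, one of $J_{s,t}/j_{s_0}$ and $J_{s,t}/j_{s_0+\ell}$ is $\sim\beta_{s,t}$. Now apply Lemma~\ref{lem:R}.
\end{proof}

\begin{proposition}\label{prop:regular}
If $\ell$ is a prime but not a Mersenne prime, and an infinite family in prime fields exists, then $I$ is regular.
\end{proposition}

\begin{proof}
Note that $\ell\geqslant5$. Let $v(s)$ be the $2$-adic valuation of $c_s$, which is an integer for $s\ne\ell$. Let $b$ be a unit modulo $m$. Evaluate \eqref{eq:linear} at a cusp of type $b^{-1}$ and use Lemma~\ref{lem:components}(c). For each even integer $s$ with $2\leqslant s\leqslant m-2$ we get
\begin{equation}\label{eq:cusp}
c_{bs}=u_{s/2}\,c_{bs/2}^2+2\sum_{0<t<s/2}u_t\,c_{bt}c_{b(s-t)},
\end{equation}
where the $u_t$ are $2$-adic units depending on $b$ and $s$. The case $s=2$ gives $v(2b)=2v(b)$. As $\ell$ is prime, $v$ is therefore even at every nonzero even residue. Since $v(4b)=v(2b)$, the case $s=4$ gives $v(3b)=v(b)-1$ whenever $v(b)>0$.

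Suppose that $I$ is not regular. Then $v(b)>0$ for some unit $b$, so we can choose $b$ with $v(b)=1$ and $v(3b)=0$. Let $t$ be the least positive integer with $3\nmid t$ and $v(bt)=0$. By \eqref{eq:c}, $t$ is odd and $5\leqslant t\leqslant(\ell+3)/2$. Take $s=t+3$ in \eqref{eq:cusp}. The term $2u_3c_{3b}c_{bt}$ has valuation $1$. Every other term on the right contains some $c_{bi}$ with $3\nmid i$ and $i<t$, and so has valuation at least $2$. Hence $v(bs)=1$, which is not even.
\end{proof}

\subsection{The cusps}

For the rest of the section we assume that $I$ is regular and that $\ell>2^{10}$.

\begin{lemma}\label{lem:unique}
There is exactly one cusp $z_a$ of each type $a$. In particular $z_a\in\PP(K)$.
\end{lemma}

\begin{proof}
Suppose that $z\ne z'$ have the same type. As they are simple zeros of $q$, there are infinitely many pairs $y,y'$, arbitrarily close to $z,z'$, with $q(y)=q(y')\ne0$. Lift them to solutions $g,g'$. The map $g_s\mapsto(-1)^{s+1}g_s$ preserves \eqref{eq:system} and \eqref{eq:coords}, so we may assume $g_0=g_0'$. Put
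\[
\eta_s=g_s'/g_s,\qquad\epsilon_{s,t}=\frac{\eta_s\eta_t}{\eta_{s+t}}=\frac{J_{s,t}(y')}{J_{s,t}(y)},\qquad\Delta=\max_{s,t}|\epsilon_{s,t}-1|.
\]
By Lemma~\ref{lem:components}(c) and $J_{s,t}J_{-s,-t}=q$, we have $\Delta<1$. We may also assume that $|J_{s,t}(y)|=|2c_0|$ if $J_{s,t}(z)\ne0$, and that $|J_{s,t}(y)|\leqslant|4c_0|$ otherwise. Write $\alpha\approx\beta$ for $|\alpha/\beta-1|\leqslant|2|\Delta$.

Let $s\ne0,\ell$ with $J_s(z)\ne0$. Subtract the equations \eqref{eq:linear} of index $2s$ at $y$ and $y'$. We have $J_{s+\ell}(z)=0$, and the terms with $t\ne s,s+\ell$ come in equal pairs. So all terms with $t\ne s$ together contribute at most $|4c_0|\Delta$. As $c_s$ is a unit, we get $\epsilon_{s,s}\approx1$. By \eqref{eq:products}, also $\epsilon_{s+\ell,s+\ell}\approx1$.

Thus $\eta_s^2\approx\eta_{2s}=\eta_s\eta_{s+\ell}$ for all $s$. It follows that $\eta_s^{2^d}\approx\eta_{2^ds}\approx\eta_s$, so $\epsilon_{s,t}^{2^d-1}\approx1$. Since $\epsilon_{s,t}\sim1$ and $2^d-1$ is odd, $\epsilon_{s,t}\approx1$. Hence $\Delta=0$. So $q$ and all $J_{s,t}$ agree at infinitely many pairs of distinct points, contrary to Proposition~\ref{prop:curve}(a).
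\end{proof}

Call two distinct points with $q\ne0,\infty$ \emph{twins} if $q$ and all $J_{s,t}$ take the same values at them.

\begin{lemma}\label{lem:twins}
There is at most one pair of twins.
\end{lemma}

\begin{proof}
Let $u_a\in K(w)$ have divisor $z_a-z_{-a}$ and satisfy $u_a(y_1)=1$. By Lemmas~\ref{lem:components} and~\ref{lem:unique}, $u_a$ is a constant multiple of $Z_\Omega^{\pm1}$, where $\Omega$ is the component containing $z_a$. So $u_a(z_b)\sim1$ for $b\ne\pm a$. Since $2$ is unramified in $K$, even $u_a(z_b)\equiv1\pmod2$. The disc $B_a=\{|u_a-1|>|2|\}$ thus contains $z_{\pm a}$ and no other cusp. These discs all avoid $y_1$, so any two are nested or disjoint. Hence they are disjoint for different classes $\pm a$.

Next, the divisor of $J_{s,t}^2/q$ is $\sum_a(2\kappa(as,at)-1)z_a$, and
\[
\sum_{t\ne0,-s}(2\kappa(as,at)-1)=m\big(2\{as/m\}-1\big).
\]
The functions $a\mapsto2\{as/m\}-1$ with $s\ne0$ span all odd functions on $(\Z/m\Z)^*$. Indeed, their span is invariant under translation, and an odd character $\psi$ of conductor $f$ is not orthogonal to the function with $s=m/f$, because the Bernoulli number $B_{1,\psi}$ is nonzero \cite[Chapter 4]{Washington}. So a positive power of $u_a$ is a constant times a monomial in the functions $J_{s,t}^2/q$.

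Let $y,y'$ be twins. Then $u_a(y')/u_a(y)$ is a root of unity, and it is not $1$ since $u_a$ has degree one. If $y,y'\notin B_a$, it is $\equiv1\pmod2$, so it is $-1$. This means that $y$ and $y'$ are exchanged by the involution $\iota_a$ of $\PP$ fixing $z_{\pm a}$. Given two pairs of twins, choose classes $\pm a\ne\pm b$ such that $B_a$ and $B_b$ avoid both pairs; there are at least six classes to choose from. The points of both pairs are fixed by $\iota_a\iota_b\ne1$, which has at most two fixed points.
\end{proof}

\subsection{The zeros of the order}

By \eqref{eq:n} and \eqref{eq:products}, the function $-q\theta/m^2$ interpolates the orders of our difference sets. We now show that solutions are rigid where $\theta$ is small.

Let $0\leqslant\delta<1$, and let $g$ be a solution with $|\theta|\leqslant\delta^2$. Then $|a_0|\leqslant1$, so $|\tau|<1$. By Lemma~\ref{lem:max} and $h=1$,
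\begin{equation}\label{eq:frob}
|g_s|=1,\qquad g_{s+\ell}\sim g_s,\qquad g_{2s}\sim g_s^2\qquad(s\ne0,\ell).
\end{equation}
In particular $\bar g_s\in\F_{2^d}$. A \emph{$\delta$-label} of $g$ consists of
\begin{itemize}
\item[(i)] the residues $\bar g_s$ for $s\ne0$;
\item[(ii)] a choice of sign with $|a_0\pm\rho|\leqslant\delta$;
\item[(iii)] for each $x$ with $x^\ell=1$, a choice of sign with $|X(\pm x)|\leqslant\delta$.
\end{itemize}
By \eqref{eq:X}, $g$ has at least one $\delta$-label. There are only finitely many possible labels.

\begin{lemma}\label{lem:hensel}
If solutions $g$ and $g'$ share a $\delta$-label, then $|g_s'/g_s-1|\leqslant\delta$ for all $s\ne0$.
\end{lemma}

\begin{proof}
Put $\epsilon_s=g_s'/g_s-1$ and $\Delta=\max_{s\ne0}|\epsilon_s|$. Then $\epsilon_\ell=0$ and $\Delta<1$. Suppose $\Delta>\delta$. By (ii) and (iii), for each $\ell$th root of unity $x$ we have $|\sum_{s\ne0}a_s\epsilon_s(\pm x)^s|\leqslant\delta$ for some sign. Dropping the sign changes the sum by at most $|2|\Delta$, so
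\[
\Big|\sum_{s\ne0}a_s\epsilon_sx^s\Big|<\Delta.
\]
Since $\ell$ is odd, Fourier inversion gives $|a_s\epsilon_s+a_{s+\ell}\epsilon_{s+\ell}|<\Delta$ for $s\ne0,\ell$. As $a_s\sim a_{s+\ell}$ are units, $|\epsilon_s+\epsilon_{s+\ell}|<\Delta$. But $\epsilon_{2s}=\epsilon_s+\epsilon_{s+\ell}+\epsilon_s\epsilon_{s+\ell}$. Hence $|\epsilon_t|<\Delta$ for all even $t\ne0$, and then also for all odd $t$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rational}
Let $F=\Q_2(\rho)$. Every zero of $\theta$ lies in $\PP(F)$ or has a twin.
\end{proposition}

\begin{proof}
For $s\ne0$ we have $\prod_{t\ne0,-s}J_{s,t}=\pm g_s^m/g_0^{m-2}$. So \eqref{eq:coords} is a finite map from the variety of solutions to the open set $q\ne0$, and its image is closed there. Thus every zero $y$ of $\theta$ lifts to a solution $g$ with algebraic entries, and $a_0=\pm\rho$.

Let $\sigma\in\Gal(\overline\Q_2/F)$ act on $\F_{2^d}$ as the $2^i$th power. Then $\sigma\zeta_m=\zeta_m^b$ with $b\equiv2^i\pmod\ell$. The vector $g'$ defined by $g'_{bs}=\sigma g_s$ is a solution lifting $\sigma y$. We have $g_0'=g_0$, and $g'_{bs}\sim g_s^{2^i}\sim g_{bs}$ for $s\ne0$ by \eqref{eq:frob}. Moreover $\sum_sc_sg_s'x^s=\sigma(X(x))$ whenever $x^m=1$. So $g$ and $g'$ share a $0$-label, and $g'=g$ by Lemma~\ref{lem:hensel}. Hence $\sigma y$ is $y$ or a twin of $y$.
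\end{proof}

Although $\ell=3$ is outside our range, Hall's family shows the same behaviour. There $\rho=3$, $q=4w^2+27$ and $n=w^2+7$, and indeed $\sqrt{-7}\in\Q_2$.

\begin{lemma}\label{lem:circle}
For $H=\sum_{s\ne0,\ell}\lambda_sJ_s$ with $\lambda_s\in\mathcal O$, put $\Psi=H^2/(q\theta)$.
\begin{itemize}
\item[(a)] For each circle, there is one homogeneous linear condition on $(\lambda_s)$ which ensures that $\|\Psi\|\leqslant1$ on that circle.
\item[(b)] If $H$ vanishes at a zero $y$ of $\theta$, then $\Psi$ has no pole at $y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\|Q\|<1$, then $\|H\|\leqslant|2c_0|$ by Lemma~\ref{lem:R}, while $\|q\theta\|=|c_0|^2$ by \eqref{eq:products}. So no condition is needed. If $\|Q\|\geqslant1$, then $\|J_s^2/q\|=1$ for all $s\neq0,\ell$ by Lemma~\ref{lem:max}. Again no condition is needed unless $\|\theta\|=\delta^2<1$.

In that case, choose points in infinitely many residue classes that lift to solutions with $|\theta|=\delta^2$. Infinitely many of these solutions share a $\delta$-label. Let $y_0$ be one of the corresponding points. The function $J_s/J_1$ is a monomial in the $g_t^{\pm1}$ with $t\ne0$, so Lemma~\ref{lem:hensel} gives
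\begin{equation}\label{eq:const}
\|H/J_1-(H/J_1)(y_0)\|\leqslant\delta.
\end{equation}
The required condition is $H(y_0)=0$.

(b) Take a small circle centred at $y$. The function $H/J_1$ has no pole in the closed disc it bounds, and vanishes at $y$. So \eqref{eq:const} and the maximum principle give $|(H/J_1)(y_0)|\leqslant\delta$. Thus $\|\Psi\|\leqslant1$ on all small circles around $y$.
\end{proof}

\subsection{Finiteness for regular index sets}

\begin{theorem}\label{thm:C}
Let $m=2\ell$ with $\ell$ odd, and let $I\subseteq\Z/m\Z$ be such that $\sum_{i\in I}x^i$ is coprime to $(x^\ell-1)/(x-1)$ in $\F_2[x]$. Suppose that $\ell>2^{29}$, or that $\#I=\ell>2^{10}$. Then $D_{q,I}$ is a difference set for only finitely many $q$.
\end{theorem}

\begin{proof}
Suppose not. Since $I$ is regular, $I+\ell$ is neither $I$ nor its complement, and the difference sets in question are exceptional for large $q$. By Lemma~\ref{lem:reduce} and Theorem~\ref{thm:A} there is an infinite family in prime fields. First let $\ell>2^{29}$. We shall construct a function $\Psi$ that violates the maximum principle at a cusp.

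Let $\pi$ be a uniformizer of $F$, let $f$ be the size of its residue field, and let $N$ be the least integer with $|\pi|^N<|4|$. As $[F:\Q_2]\leqslant2$, the pair $(f,N)$ is $(2,3)$, $(4,3)$ or $(2,5)$. So $N(f+1)\leqslant15$.

For $0\leqslant i\leqslant14$, let $z^{(i)}$ be the cusp whose type is $\equiv4^i\pmod\ell$. These cusps are distinct and conjugate over $F$. By Lemma~\ref{lem:unique} they are defined over an unramified extension of $F$. After a change of coordinate over $F$, we may therefore assume that they are units whose residues lie outside $\F_f$. Let $\beta_1,\dots,\beta_f\in F$ represent the elements of $\F_f$. The $f+1$ disjoint closed discs
\begin{equation}\label{eq:discs}
|w-\beta_1|\leqslant|\pi|,\quad\dots,\quad|w-\beta_f|\leqslant|\pi|,\quad|w|\geqslant|\pi|^{-1}
\end{equation}
cover $\PP(F)$ and contain no $z^{(i)}$. The function
\[
E=\frac{(w-\beta_1)\cdots(w-\beta_f)}{(w-z^{(0)})^{f+1}}
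\]
has $\|E\|=|\pi|$ on each of their boundary circles, and $|E(z^{(i)})|\geqslant1$ for $i\geqslant1$.

Since $\ell>2^{29}$, for each $i$ there is an integer $0<s_i<\ell$ such that among the first $29$ binary digits of $s_i/\ell$, only the $(2i+1)$th is $0$. Then $J_{2s_i}$ vanishes at $z^{(i')}$ for $i'\ne i$, and $|J_{2s_i}(z^{(i)})|=|2c_0|$. Put
\[
H=\sum_{i=0}^{14}\lambda_iJ_{2s_i},\qquad\Psi=\frac{H^2}{q\theta}.
\]
Impose the following homogeneous linear conditions on the $15$ coefficients:
\begin{itemize}
\item[(i)] $H$ vanishes to order at least $8$ at $z^{(0)}$;
\item[(ii)] the condition of Lemma~\ref{lem:circle}(a) holds for each boundary circle of \eqref{eq:discs};
\item[(iii)] $H$ vanishes at the pair of twins, if there is one.
\end{itemize}
These are at most $8+5+1=14$ conditions, so they can be met with $\max_i|\lambda_i|=1$. Take $i$ with $|\lambda_i|=1$. Then $i\geqslant1$ by (i). Since $q\theta=-c_0^2$ at the cusps,
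\begin{equation}\label{eq:four}
|\Psi(z^{(i)})|=|4|.
\end{equation}

On the other hand, $\Psi$ is finite at the poles of $q$ by Proposition~\ref{prop:curve}(d), so its poles are zeros of $\theta$. By Proposition~\ref{prop:rational}, Lemma~\ref{lem:twins} and Lemma~\ref{lem:circle}(b), they all lie in $\PP(F)$. By (i) and $N(f+1)\leqslant15$, the same holds for $\Psi E^N$. Now (ii) and Proposition~\ref{prop:rigid}(b) give
\[
|\Psi(z^{(i)})|\leqslant|(\Psi E^N)(z^{(i)})|\leqslant|\pi|^N<|4|,
\]
which contradicts \eqref{eq:four}.

Finally let $\#I=\ell>2^{10}$. Then $\rho=\pm\ell$, so $F=\Q_2$ and $N(f+1)=9$. Use the ten cusps of types $\equiv2^i\pmod\ell$ for $0\leqslant i\leqslant9$, and choose $s_i/\ell$ so that among its first ten digits only the $(i+1)$th is $0$. Order $5$ suffices in (i), so there are at most $5+3+1=9$ conditions on ten coefficients. The same contradiction follows.
\end{proof}

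\section{Classification results and conjectures}

\subsection{Twice a prime}

\begin{theorem}\label{thm:B}
Let $\ell>2^{29}$ be a prime that is not a Mersenne prime, and let $m=2\ell$. For all but finitely many prime powers $q\equiv1\pmod m$, every $m$th-cyclotomic union that is a nontrivial difference set in $\F_q$ is skew Hadamard or the complement of a skew Hadamard difference set. For difference sets of size $(q-1)/2$, the same holds for every such prime $\ell>2^{10}$.
\end{theorem}

\begin{proof}
Otherwise Lemma~\ref{lem:reduce} and Theorem~\ref{thm:A} give an index set $I$ with an infinite family in prime fields. By Proposition~\ref{prop:regular}, $I$ is regular, which contradicts Theorem~\ref{thm:C}. For the last assertion, note that when $q>m+1$, a cyclotomic union of size $(q-1)/2$ has the form $D_{q,I}$ with $\#I=\ell$.
\end{proof}

\begin{corollary}
Let $\ell>2^{29}$ be a prime that is not a Mersenne prime. For all sufficiently large primes $p\equiv1\pmod{2\ell}$, a nontrivial difference set in $\F_p$ that is invariant under multiplication by the nonzero $2\ell$th powers consists of the quadratic residues or of the quadratic nonresidues, with or without zero.
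\end{corollary}

\begin{proof}
A skew Hadamard difference set $D$ in $\F_p$ satisfies $\sum_{x\in D}\zeta_p^x=(-1\pm\sqrt{-p})/2$. Since $\zeta_p,\dots,\zeta_p^{p-1}$ are linearly independent over $\Q$, $D$ is the set of residues or the set of nonresidues.
\end{proof}

In non-prime fields the skew Hadamard sets in Theorems~\ref{thm:A} and~\ref{thm:B} need not be those of Paley. The construction of \cite{FX} gives other such sets in infinitely many fields for one fixed $m$.

\subsection{Conjectural classification}

Our results support the following statement, which extends the conjecture of \cite{Xia} to unions, up to finitely many fields for each order.

\begin{conjecture}
For every $m$ and all sufficiently large $q$, each exceptional $m$th-cyclotomic union in $\F_q$ is, up to a scalar multiple and complementation, one of Hall's sextic sets, or the set of fourth or eighth powers with or without zero.
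\end{conjecture}

When $4\nmid m$, what remains open is the case of prime fields where $\ell$ is below our bounds, or where $I$ is not regular and $\ell$ is composite or a Mersenne prime. When $4\mid m$, the first obstacle is that the inequality $|c_{2s}|\geqslant|c_sc_{s+m/2}|$ used in Lemma~\ref{lem:max} can fail. Finally, our use of Siegel's theorem raises the following question.

\begin{question}
Can the finitely many fields left out in Theorems~\ref{thm:A} and~\ref{thm:B} be bounded effectively in terms of $m$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BW} A. Baker and G. W\"ustholz, Logarithmic forms and group varieties, \emph{J. Reine Angew. Math.} 442 (1993), 19--62.

\bibitem{BF} L. D. Baumert and H. Fredricksen, The cyclotomic numbers of order eighteen with applications to difference sets, \emph{Math. Comp.} 21 (1967), 204--219.

\bibitem{BEW} B. C. Berndt, R. J. Evans and K. S. Williams, \emph{Gauss and Jacobi Sums}, Wiley, New York, 1998.

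\bibitem{Chowla} S. Chowla, A property of biquadratic residues, \emph{Proc. Nat. Acad. Sci. India Sect. A} 14 (1944), 45--46.

\bibitem{EV} R. Evans and M. Van Veen, Nonexistence of twenty-fourth power residue addition sets, arXiv:1611.07646.

\bibitem{FMX} T. Feng, K. Momihara and Q. Xiang, Constructions of strongly regular Cayley graphs and skew Hadamard difference sets from cyclotomic classes, \emph{Combinatorica} 35 (2015), 413--434.

\bibitem{FX} T. Feng and Q. Xiang, Cyclotomic constructions of skew Hadamard difference sets, \emph{J. Combin. Theory Ser. A} 119 (2012), 245--256.

\bibitem{FvdP} J. Fresnel and M. van der Put, \emph{Rigid Analytic Geometry and Its Applications}, Birkh\"auser, Boston, 2004.

\bibitem{Haagerup} U. Haagerup, Cyclic $p$-roots of prime length $p$ and related complex Hadamard matrices, arXiv:0803.2629.

\bibitem{Hall} M. Hall, Jr., A survey of difference sets, \emph{Proc. Amer. Math. Soc.} 7 (1956), 975--986.

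\bibitem{Hayashi} H. S. Hayashi, Computer investigation of difference sets, \emph{Math. Comp.} 19 (1965), 73--78.

\bibitem{HS} M. Hindry and J. H. Silverman, \emph{Diophantine Geometry: An Introduction}, Springer, New York, 2000.

\bibitem{Lehmer} E. Lehmer, On residue difference sets, \emph{Canad. J. Math.} 5 (1953), 425--432.

\bibitem{Mann} H. B. Mann, Difference sets in elementary Abelian groups, \emph{Illinois J. Math.} 9 (1965), 212--219.

\bibitem{Momihara} K. Momihara, Pure Gauss sums and skew Hadamard difference sets, arXiv:2011.14523.

\bibitem{MWX} K. Momihara, Q. Wang and Q. Xiang, Cyclotomy, difference sets, sequences with low correlation, strongly regular graphs, and related geometric substructures, arXiv:1809.03007.

\bibitem{Paley} R. E. A. C. Paley, On orthogonal matrices, \emph{J. Math. Phys.} 12 (1933), 311--320.

\bibitem{Washington} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, New York, 1997.

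\bibitem{Xia} B. Xia, Cyclotomic difference sets in finite fields, \emph{Math. Comp.} 87 (2018), 2461--2482.

\bibitem{Xia2} B. Xia, New necessary conditions for the existence of finite non-Desarguesian flag-transitive projective planes, arXiv:1707.05486.

\end{thebibliography}

\end{document}
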